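\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\HI}{{\rm HI}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\sk}{\par\smallskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\sect}[2]{\par\bigskip\bigskip
\vbox{\centerline{\bf #1}\bsn #2}}
\begin{document}
\title[Hodge ideal spectrum via integration by parts]
{Hodge ideal spectrum of isolated singularities\\via integration by parts}
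\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Jung, Kim, Saito and Yoon determined the Hodge ideal spectrum of an isolated
hypersurface singularity of multiplicity at least three whose Milnor and
Tjurina numbers differ by one, provided that it is semi-weighted-homogeneous
or Newton non-degenerate. We give a short proof of their theorem. The explicit
generators of the Hodge ideals used in the original proof are replaced by one
integration by parts in the Gauss-Manin system. Weights and Newton polyhedra
play no role, so the last hypothesis can be dropped.
\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bsn
Let $\OO=\C\{x_1,\dots,x_n\}$ with $n\ges 2$, and let $\mm$ be its maximal
ideal. Let $f\in\mm^2$ have an isolated critical point, and put $Z=\{f=0\}$.
We write $(\dd f)$ for the ideal generated by the $f_i:=\dd f/\dd x_i$, and set
$$A:=\OO/(\dd f),\qquad\mu:=\dim A,\qquad\tau:=\dim A/fA.$$
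The ring $A$ inherits a decreasing filtration $V$ from the Brieskorn lattice,
see (1.1--2) below. Its jumps $\al_1\les\cdots\les\al_\mu$, counted with
multiplicity, form the {\it Steenbrink spectrum} $\Sp_f(t)=\sum_it^{\al_i}$,
see \cite{St}, \cite{SS}, \cite{Va}.
\sk
A second filtration comes from the {\it Hodge ideals} $I_p(\al Z)\subset\OO$ of
Musta\c{t}\u{a} and Popa \cite{MP1}. Write a rational number $\be>0$ as $\al+p$
with $\al\in(0,1]$, $p\in\N$, and let $I^\be\subset A$ be the image of
$I_p(\al Z)$. Following Jung, Kim, Saito and Yoon \cite{JKSY1}, put
$$V_{\HI}^\be A:=\sum_{\be'\ges\be}I^{\be'}.\leqno(1)$$
The jumps $\al_1^{\HI}\les\cdots\les\al_\mu^{\HI}$ of this filtration form the
{\it Hodge ideal spectrum} $\Sp_f^{\HI}(t)$. For $f\in\mm^3$, the comparison of
the two spectra involves the numbers
$$\ga:=\max\{\be\in\Q\mid V^\be A\not\subset\mm^2A\},\qquad
\ep:=\ga+1-\al_\mu.\leqno(2)$$
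We prove the following.
\msn
{\bf Theorem~1.} {\it Let $f\in\mm^3$ and $\tau=\mu-1$. Then
$$\al_i^{\HI}=\al_i\quad(i<\mu),\qquad
\al_\mu^{\HI}-\al_\mu=\max(\ep,0).\leqno(3)$$
In particular, $\Sp_f^{\HI}(t)$ differs from $\Sp_f(t)$ exactly when $\ep>0$.}
\ms
This contains the main theorem of \cite{JKSY1}, namely Theorem~1 there (we use
the numbering of the arXiv version). That theorem assumes $fA=V^{\al_\mu}A$,
which is equivalent to $\tau=\mu-1$ by Corollary~1.3 below. It also assumes
that $f$ is semi-weighted-homogeneous or has non-degenerate Newton boundary,
which we do not need.
\sk
In \cite{JKSY1} the last assumption provides explicit generators for all the
Hodge ideals. These come from a formula of Zhang \cite{Zh} and from \cite{Sa5}.
In the non-degenerate case the formula depends on
\cite[Proposition B.1.2.3]{BGMM} and requires $f$ to be convenient, and this
restriction is then removed by a deformation argument and an appendix on Newton
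polyhedra. One must also identify $V$ with the weight or Newton filtration.
None of these steps occurs below. Besides the classical theory of the Brieskorn
lattice and of the $V$-filtration, we quote two general results, both of which
also underlie the original proof: the structure of a Hodge module supported at
a point (1.3.1), and the Musta\c{t}\u{a}-Popa formula (2.1.1).
\sk
The idea is as follows. If $\tau=\mu-1$ and $\be=\al+p>1$, the latter formula
shows that $I^\be$ consists of the classes of
$$(\be-1)\,g_p+g_{p-1}(0)\,f,$$
where $g_p,g_{p-1}$ are the two top coefficients of an element $u$ of $V^\al$
of the graph module of $f$. Thus only {\it one number}, $g_{p-1}(0)$, has to be
controlled. We multiply $u$ by an arbitrary function and integrate by parts.
This yields a first order differential operator, whose action on $\OO/\mm^2$
determines $g_{p-1}(0)$, see Proposition~2.3. This proposition is the new step.
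Proposition~1.3 and its corollary are known, and we include direct proofs.
Lemma~2.2 is taken, with its method of proof, from \cite[3.1]{JKSY1}.
\sk
Section~1 describes the filtration $V$ on $A$ by means of the graph module.
Section~2 treats the Hodge ideals modulo $(\dd f)$. Theorem~1 is deduced in
Section~3.

\sect{1. Spectrum}{This section relates the filtration defining the spectrum
to the $V$-filtration of the graph module.}
\msn
{\bf 1.1.~Gauss-Manin system.} Put $\dd_i:=\dd/\dd x_i$. The {\it graph module}
is the stalk at the origin of the $\D$-module direct image of the structure
sheaf by the graph embedding of $f$. Explicitly,
$M=\bigoplus_{j\ges0}\OO\,\dd_t^j\delta$ with
$$\aligned
\dd_i(g\,\dd_t^j\delta)&=(\dd_ig)\,\dd_t^j\delta-f_ig\,\dd_t^{j+1}\delta,\\
t(g\,\dd_t^j\delta)&=fg\,\dd_t^j\delta-jg\,\dd_t^{j-1}\delta.
\endaligned\leqno(1.1.1)$$
Set $F_pM:=\bigoplus_{j\les p}\OO\,\dd_t^j\delta$. The coefficients of an
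element $u\in F_pM$ are always denoted by $g_j$, so that
$u=\sum_{j=0}^pg_j\dd_t^j\delta$.
\sk
The {\it Gauss-Manin system} is $G:=M/\sum_i\dd_iM$. We write $[u]$ for the
class of $u\in M$, and $[g]:=[g\delta]$ for $g\in\OO$. By (1.1.1) we have
$t[g]=[fg]$ and the rule of {\it integration by parts}
$$\dd_t[f_ig]=[\dd_ig].\leqno(1.1.2)$$
It is classical that $G$ is a regular holonomic
$\C\{t\}\langle\dd_t\rangle$-module on which $\dd_t$ is bijective, that
$H'':=\{[g]\mid g\in\OO\}$ is the {\it Brieskorn lattice}, that
$\dd_t^{-1}H''\subset H''$, and that $g\mapsto[g]$ induces an isomorphism
$$A\cong H''/\dd_t^{-1}H'',\leqno(1.1.3)$$
see \cite{Br}, \cite{Ph}, \cite{SS}, \cite{Sa2}.
\msn
{\bf 1.2.~$V$-filtrations.} Put $\theta:=\dd_tt$. The $V$-filtration of
Kashiwara \cite{Ka} and Malgrange \cite{Ma} on $M$ is the unique exhaustive
decreasing filtration, indexed discretely and left-continuously by $\Q$, with
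the following properties (see \cite[3.1]{Sa1}):
\sk
(a) each $V^\la$ is a finitely generated
$\C\{x,t\}\langle\dd_1,\dots,\dd_n,\theta\rangle$-module;
\sk
(b) $\dd_tV^\la\subset V^{\la-1}$ and $tV^\la\subset V^{\la+1}$, the latter
being an equality for $\la>0$;
\sk
(c) $\theta-\la$ is nilpotent on $\Gr_V^\la=V^\la/V^{>\la}$.
\sk\noindent
The same conditions without the variables $x_i$ characterize the $V$-filtration
on $G$. By definition $V^\be A$ is the image of $H''\cap V^\be G$ under
(1.1.3). By \cite{SS}, \cite{Sa2}, each $V^\la G$ is finite over $\C\{t\}$, and
$$\dd_tV^\la G=V^{\la-1}G\quad(\la\in\Q),\qquad
H''\subset V^{\al_1}G,\qquad\al_1>0.\leqno(1.2.1)$$
\sk
We also need the standard fact that
$$\hbox{$V^\la G$ is the image of $V^\la M$.}\leqno(1.2.2)$$
To see it, note that the images satisfy (b) and (c). For (a), choose $p$ such
that $F_pM$ contains generators of $V^\la M$. The image of $V^\la M$ is then a
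$\C\{t\}$-submodule of $\C[\theta]\,\dd_t^pH''\subset V^{-p}G$, and hence is
finite over $\C\{t\}$. Uniqueness gives (1.2.2).
\msn
{\bf 1.3.~Leading coefficients.} Let $\la<1$, and give $N:=\Gr_V^\la M$ the
filtration induced by $F$. Up to a shift of $F$, this is a direct summand of
the filtered $\D$-module underlying the vanishing cycle Hodge module of $f$,
which is supported at the origin. It is therefore the direct image of a
filtered vector space, see \cite[3.2.1, 3.2.6, 5.1]{Sa1}, \cite{Sa3}. This
means that, with $N_0:=\{v\in N\mid\mm v=0\}$,
$$N=\bigoplus_{\nu\in\N^n}\dd^\nu N_0,\qquad
F_pN=\bigoplus_{\nu\in\N^n}\dd^\nu(N_0\cap F_{p-|\nu|}N).\leqno(1.3.1)$$
We use only two immediate consequences:
$$F_pN\cap\sum_i\dd_iN=\sum_i\dd_iF_{p-1}N,\qquad
x_iF_pN\subset F_{p-1}N.\leqno(1.3.2)$$
Put $F_pV^\al M:=F_pM\cap V^\al M$.
\msn
{\bf Proposition~1.3.} {\it For rational $\al\les1$ and $p\in\N$, we have}
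$$V^{\al+p}A=\{g_p\bmod(\dd f)\mid u\in F_pV^\al M\}.$$
\msn
{\it Proof.} If $u\in F_pV^\al M$, then
$\dd_t^{-p}[u]=\sum_j\dd_t^{j-p}[g_j]$ lies in $H''\cap V^{\al+p}G$, and its
image in $A$ is the class of $g_p$. This gives one inclusion.
\sk
Conversely, let $[g]\in V^{\al+p}G$, and put $u:=g\,\dd_t^p\delta\in F_pM$, so
that $[u]\in V^\al G$. Subtracting from $u$ an element of
$\sum_i\dd_iF_{p-1}M$ changes neither $[u]$ nor $g_p\bmod(\dd f)$. We show that
finitely many such subtractions bring $u$ into $V^\al M$.
\sk
Suppose $u\in V^\la M\setminus V^{>\la}M$ with $\la<\al$, and let $\bar u$ be
its class in $\overline M:=M/V^{>\la}M$. Then $\bar u\in F_pN$, and
$\bar u\in\sum_i\dd_i\overline M$ by (1.2.2). By (c), the space $\overline M$
is the direct sum of the generalized eigenspaces of $\theta$, and $N$ is the
one with eigenvalue $\la$. The $\dd_i$ commute with $\theta$, so projecting to
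$N$ gives $\bar u\in\sum_i\dd_iN$. By (1.3.2) there are
$u_i\in F_{p-1}V^\la M$ with $u-\sum_i\dd_iu_i\in V^{>\la}M$. As $V$ is
discrete, the process ends, and the proposition is proved.
\msn
{\bf Corollary~1.3.} {\it The $V^\be A$ are ideals, $V^{\al_\mu}A$ is the
one-dimensional socle of $A$, and
$$\mm=\{g\in\OO\mid[g]\in V^{>\al_1}G\}.\leqno(1.3.3)$$
Moreover, $\tau=\mu-1$ if and only if $fA=V^{\al_\mu}A$.}
\msn
{\it Proof.} Write $\be=\al+p$ with $\al<1$, $p\in\N$. As $F_pV^\al M$ is an
$\OO$-module, $V^\be A$ is an ideal. By (1.3.2) we have
$x_iF_pV^\al M\subset F_{p-1}M+F_pV^{>\al}M$, and hence
$\mm V^\be A\subset V^{>\be}A$.
\sk
For $\be=\al_1$, this shows that the proper ideal $V^{>\al_1}A$ is $\mm A$.
Since $\dd_t^{-1}H''\subset V^{>\al_1}G$, we get (1.3.3). For $\be=\al_\mu$, it
shows that the nonzero ideal $V^{\al_\mu}A$ lies in the socle. The socle is
one-dimensional because $A$ is a complete intersection, and so it is the only
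one-dimensional ideal of $A$. The last assertion follows, since
$\dim fA=\mu-\tau$.
\msn
{\bf Remark~1.3.} In the language of the microlocal $V$-filtration,
Proposition~1.3 is \cite[Proposition 1.4]{JKSY1}, where it is derived from the
strictness of a bifiltered de Rham complex; see also \cite[4.11]{DS}. For the
inclusion $\mm V^\be A\subset V^{>\be}A$ and its consequences, see
\cite[3.11]{Sa4}, \cite[4.11]{DS}, \cite[Section 1]{JKSY2}.

\sect{2. Hodge ideals modulo the Jacobian ideal}{This section shows how the
number $\ga+1$ enters. We assume $f\in\mm^3$, but nothing about $\tau$.}
\msn
{\bf 2.1.~The Musta\c{t}\u{a}-Popa formula.} Put
$Q_j(\al):=\al(\al+1)\cdots(\al+j-1)$, with $Q_0=1$. By
\cite[Theorem A$'$]{MP2}, we have for $\al\in(0,1]\cap\Q$ and $p\in\N$
$$I_p(\al Z)=\Bigl\{\,\sum_{j=0}^pQ_j(\al)f^{p-j}g_j\Bigm|
u\in F_pV^\al M\Bigr\}.\leqno(2.1.1)$$
(The reference is algebraic. It applies here because $f$ is a polynomial in
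suitable coordinates, by finite determinacy, and both sides are compatible with
passing to analytic stalks.) Since $Q_p(\al)\ne0$, Proposition~1.3 gives
$$I^\be+fA=V^\be A+fA\qquad(\be>0).\leqno(2.1.2)$$
\msn
{\bf 2.2.~The index $\ga+1$.} One differentiation shows the following, as in
\cite[3.1]{JKSY1}.
\msn
{\bf Lemma~2.2.} {\it We have $fA\subset I^{\ga+1}$.}
\msn
{\it Proof.} Write $\ga=\al+p$ with $\al\in(0,1]$, $p\in\N$. By (2) and
Proposition~1.3, there is $u\in F_pV^\al M$ with $g_p\notin\mm^2$. Replacing
$u$ by $x_1u$ if $g_p$ is a unit, we may suppose that some $\dd_ig_p$ is a
unit. Apply (2.1.1) to $\dd_iu\in F_{p+1}V^\al M$. By (1.1.1), the resulting
element of $I_{p+1}(\al Z)$ is congruent modulo $(\dd f)$ to
$$f\sum_{j=0}^pQ_j(\al)f^{p-j}\dd_ig_j,$$
which is $f$ times a unit. This proves the lemma.
\msn
{\bf 2.3.~Indices greater than $\ga+1$.} We come to the main point.
\msn
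{\bf Proposition~2.3.} {\it Let $\be=\al+p>\ga+1$ with $\al\in(0,1]$, $p\in\N$
$($so that $p\ges1)$, and let $u\in F_pV^\al M$.
\sk
{\rm(i)} If $g_p\in(\dd f)$, then $g_{p-1}(0)=0$.
\sk
{\rm(ii)} If $g_p\in f+(\dd f)$, then $g_{p-1}(0)$ is a rational number
$\ges-\al_1$.}
\msn
{\it Proof.} Write $g_p=cf-\xi f$ with a vector field $\xi=\sum_ia_i\dd_i$,
where $c=0$ in case (i) and $c=1$ in case (ii). Put $\dv\xi:=\sum_i\dd_ia_i$,
and define a function $k$ and an operator $L$ on $\OO$ by
$$k:=\dv\xi-g_{p-1},\qquad L\phi:=\xi\phi+k\phi.$$
Set $K:=V^{>\ga}G+\dd_t^{-1}H''$. For $\phi\in\OO$, we have $[\phi]\in K$ if
and only if the class of $\phi$ lies in $V^{>\ga}A$. Since
$V^{>\ga}A\subset\mm^2A$ and $(\dd f)\subset\mm^2$, it follows that
$$[\phi]\in K\ \Longrightarrow\ \phi\in\mm^2.\leqno(2.3.1)$$
\sk
For every $\phi\in\OO$ we have $\phi u\in V^\al M$, and so
$\dd_t^{1-p}[\phi u]\in V^{\be-1}G\subset K$. The terms coming from $g_j$ with
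$j\les p-2$ lie in $\dd_t^{-1}H''$. Hence
$\dd_t[\phi g_p]+[\phi g_{p-1}]\in K$. Integration by parts (1.1.2) gives
$\dd_t[\phi g_p]=c\,\theta[\phi]-[\xi\phi+\phi\dv\xi]$, and therefore
$$[L\phi]\equiv c\,\theta[\phi]\mod K\qquad(\phi\in\OO).\leqno(2.3.2)$$
\sk
(i) Here $c=0$, so $L\OO\subset\mm^2$ by (2.3.1--2). Thus $k=L1$ and
$a_i=Lx_i-kx_i$ belong to $\mm^2$, and $g_{p-1}=\dv\xi-k$ vanishes at $0$.
\sk
(ii) Here $c=1$. As $K\subset V^{>\al_1}G$, it follows from (2.3.2) and (1.3.3)
that $L\mm\subset\mm$, and that $L$ acts as $\theta$ on the line
$\OO/\mm\subset\Gr_V^{\al_1}G$. Hence
$$a_i(0)=0\quad(1\les i\les n),\qquad k(0)=\al_1.$$
In particular $L$ preserves $\mm^2$, and $L=\xi+\al_1$ on $\mm/\mm^2$.
\sk
The class of $f$ in $A$ is that of $g_p$, so
$fA\subset V^\be A\subset V^{>\ga}A$, that is, $tH''\subset K$. From
$\theta\dd_t^{-1}=t+\dd_t^{-1}$ we then get $\theta K\subset K$. So the map
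$\OO\to V^{\al_1}G/K$, $\phi\mapsto[\phi]$, intertwines $L$ with $\theta$ by
(2.3.2), and its kernel lies in $\mm^2$ by (2.3.1). This makes $(\mm/\mm^2,L)$
a subquotient of $(V^{\al_1}G/V^{>\ga}G,\theta)$, whose eigenvalues are
rational and $\ges\al_1$. The trace of $\xi$ on $\mm/\mm^2$, which is
$(\dv\xi)(0)$, is thus a non-negative rational number. Since
$g_{p-1}(0)=(\dv\xi)(0)-\al_1$, the proposition is proved.
\msn
{\bf Remark~2.3.} The model for (2.3.2) is the classical identity
$\theta[\phi]=[\xi\phi+\phi\sum_iw_i]$ for a weighted homogeneous polynomial
with Euler field $\xi=\sum_iw_ix_i\dd_i$. In case (ii), the element $u$
supplies a vector field which behaves like an Euler field modulo $K$, and its
eigenvalues on $\mm/\mm^2$ take the place of the weights.

\sect{3. Proof of the main theorem}{This section computes the filtration
$V_{\HI}$ when $\tau=\mu-1$.}
\msn
{\bf 3.1.~Proof of Theorem~1.} By Corollary~1.3, the ideal $fA=V^{\al_\mu}A$ is
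a line annihilated by $\mm$. Let $\be=\al+p$ with $\al\in(0,1]$, $p\ges1$.
Since $Q_p(\al)=(\be-1)Q_{p-1}(\al)$, formula (2.1.1) becomes
$$I^\be=\bigl\{(\be-1)g_p+g_{p-1}(0)f\bmod(\dd f)\bigm|
u\in F_pV^\al M\bigr\}.\leqno(3.1.1)$$
Put $\be_0:=\max(\al_\mu,\ga+1)$. We claim that
$$I^\be=0\quad(\be>\be_0),\qquad fA\subset I^{\be_0}.\leqno(3.1.2)$$
\sk
If $\be>\be_0$, then $V^\be A=0$. So every $u$ in (3.1.1) has $g_p\in(\dd f)$
by Proposition~1.3, and then $g_{p-1}(0)=0$ by Proposition~2.3\,(i). This gives
the first assertion.
\sk
If $\be_0=\ga+1$, the second assertion is Lemma~2.2. Otherwise
$\be_0=\al_\mu>\ga+1$. Take $\be=\be_0$ in (3.1.1). By Proposition~1.3 we can
choose $u$ with $g_p\in f+(\dd f)$. The corresponding element of $I^{\be_0}$ is
$(\be_0-1+g_{p-1}(0))f$, and Proposition~2.3\,(ii) gives
$$\be_0-1+g_{p-1}(0)>\ga-\al_1\ges0.$$
So (3.1.2) holds.
\sk
By (1), (2.1.2) and (3.1.2), we obtain
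$$V_{\HI}^\be A=\begin{cases}V^\be A+fA&\hbox{if }\be\les\be_0,\\
0&\hbox{if }\be>\be_0.\end{cases}$$
Thus $V_{\HI}$ arises from $V$ by moving the last jump, that of the line
$fA=V^{\al_\mu}A$, from $\al_\mu$ to $\be_0=\al_\mu+\max(\ep,0)$. This is (3),
and Theorem~1 is proved.
\msn
{\bf Remark~3.1.} All signs of $\ep$ occur. By \cite[Example 4.1]{JKSY1}, the
function $x^a+y^b+x^{a-2}y^{b-2}$ with $a\ges b$ and
$\frac1a+\frac1b<\frac12$ has $\tau=\mu-1$ and $\ep=\frac2a+\frac3b-1$. For
$(a,b)=(5,4)$, $(5,5)$, $(6,5)$, this equals $\frac3{20}$, $0$, $-\frac1{30}$
respectively. Part (ii) of Proposition~2.3 is needed only when $\ep<0$.

\end{document}
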